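\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\sign}{sign}

\title{Small motifs decide multistationarity for mass action networks\\ with stoichiometric subspace of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a mass action network with $s$-dimensional stoichiometric subspace has the capacity for multiple nondegenerate positive equilibria if and only if it inherits this capacity from a motif with at most $3s$ reactions and fewer than $8s$ species. The number $3s$ is optimal for every $s$. When degenerate equilibria are allowed, we characterize multistationarity by a pattern on $O(s)$ reactions and species, together with linear conditions on the rest of the network. It follows that, for each fixed $s$, both capacities can be decided in time polynomial in the number of species, the number of reactions and the largest stoichiometric coefficient. We also bound the number of reactions needed for $k$ nondegenerate or $k$ stable equilibria, and show that for three equilibria no bound on the number of species exists.
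\end{abstract}

\section{Introduction}

A biochemical system can act as a switch or a memory when several steady states are available for the same rate constants and conserved totals. This property is called multistationarity. Recognizing it from the list of reactions is a basic problem of reaction network theory \cite{Feinberg,JS15}.

One of the main approaches goes through small networks. Inheritance theorems show that nondegenerate multistationarity survives the addition of reactions or species, provided the dimension of the stoichiometric subspace, or \emph{rank}, does not change \cite{JS13,BP18,BBH22}. This has motivated classifications of networks of prescribed small size \cite{JS13,Joshi13,JS17,SdW,JTZ,TZ26}. Pantea and Voitiuk \cite{PV} went further. They classified all networks of rank 1, of any size, and showed that multistationarity in that class comes from a few reactions acting on a few species.

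In higher rank, inheritance gives only a sufficient condition. A catalog of small networks can be complete only if a converse holds.

\begin{question}\label{q}
Does every nondegenerately multistationary network of rank $s$ inherit this property from a network whose numbers of reactions and species are bounded in terms of $s$ alone?
\end{question}

We show that the answer is yes in every rank, with no assumption on molecularity or on the structure of the network. It is enough to look at $3s$ reactions and fewer than $8s$ species, and $3s$ cannot be lowered for any $s$. In particular, a minimal multistationary network on $n$ species has at most $3n$ reactions. Degenerate equilibria are not covered by inheritance. For them we prove a separate criterion, which extends the arrow patterns of rank 1 to all ranks. The two results give polynomial-time decision procedures in each fixed rank, with stoichiometric coefficients written in unary.

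The main difficulty is nondegeneracy. Convexity readily produces a small network with two equilibria, but these may be degenerate, and then they need not lift. We realize subnetworks and projections as faces of polyhedra, and observe that for a minimal network a Jacobian determinant has to vanish on every facet. For reactions this determinant is a polynomial, and we compare the number of facets with its degree. For species it is an exponential sum, and we compare the number of facets with the number of its terms.

Section \ref{sec:background} recalls terminology and inheritance. Section \ref{sec:ranks} sets up the tools and defines the patterns and networks that appear in the main result, Theorem \ref{thm:main}. Section \ref{sec:main} states this result and relates it to earlier work. The proofs are in Section \ref{sec:proofs}.

\section{Background}\label{sec:background}

\subsection{Reaction networks and kinetics}

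A \emph{reaction network} $\N$ on species $X_1,\dots,X_n$ is a finite set of reactions $a_j\to a_j'$, $j=1,\dots,r$, where $a_j\ne a'_j$ are vectors in $\mathbb Z^n_{\ge0}$. We call $a_j=(a_{j1},\dots,a_{jn})$ the \emph{source} and $v_j=a_j'-a_j$ the \emph{reaction vector}. The span $S$ of the reaction vectors is the \emph{stoichiometric subspace}, and $s=\dim S$ is the \emph{rank}. The \emph{molecularity} of a source or product is the sum of its entries. Given rate constants $\kappa\in\R^r_{>0}$, mass action kinetics gives
$$\dot x=F_\kappa(x)=\sum_{j=1}^r\kappa_jx^{a_j}v_j,\qquad x^{a_j}=\prod_i x_i^{a_{ji}}.$$

\subsection{Compatibility classes and multistationarity}

The \emph{compatibility class} of $\eta\in\R^n_{>0}$ is $(\eta+S)\cap\R^n_{>0}$. Throughout, an \emph{equilibrium} is a zero $x\in\R^n_{>0}$ of $F_\kappa$. It is \emph{nondegenerate} if the map $DF_\kappa(x)|_S:S\to S$ is invertible. It is \emph{stable} if all eigenvalues of this map have negative real part. A nondegenerate equilibrium is isolated in its class.

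\begin{defn}
$\N$ has the \emph{capacity for $k$ equilibria} of a given kind if, for some $\kappa$, some compatibility class contains at least $k$ equilibria of that kind. As in \cite{PV}, we speak of the capacity for \emph{MPE} when there are two equilibria, and for \emph{MPNE} when there are two nondegenerate ones.
\end{defn}

\subsection{Network projections, motifs and inheritance}

A \emph{subnetwork} of $\N$ consists of a nonempty subset of its reactions. For a set $I$ of species, let $p_I$ be the coordinate projection onto $\R^I$. The \emph{projection} $\N_I$ has reactions $p_Ia_j\to p_Ia_j'$, where trivial reactions are dropped and repeated ones are listed once. Rate constants of repeated reactions are added.

\begin{defn}
A \emph{motif} of $\N$ is a projection of a subnetwork of $\N$ that has the same rank as $\N$. It is \emph{proper} if at least one reaction or species was deleted. An \emph{atom} is a network with the capacity for MPNE, none of whose proper motifs has this capacity.
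\end{defn}

If a motif uses the reactions in $J$ and the species in $I$, then the $v_j$ with $j\in J$ span $S$, and $p_I$ is injective on $S$. The following theorem is known; we recall the short proof.

\begin{thm}[\cite{JS13,BP18,BBH22}]\label{thm:inherit}
If a motif of $\N$ has the capacity for $k$ nondegenerate (respectively stable) equilibria, then so does $\N$.
\end{thm}

\begin{proof}
Let $z\in\R^I_{>0}$ be one of these equilibria. Choose $c_j>0$, $j\in J$, that add up to the rate constants of the motif, and put $c_j=\varepsilon$ for $j\notin J$. Let $\kappa_j=c_j\prod_{i\notin I}\varepsilon^{a_{ji}}$. Define $\eta$ by $p_I\eta=z$ and $\eta_i=1/\varepsilon$ for $i\notin I$. For $\xi\in S$,
$$F_\kappa(\eta+\xi)=\sum_jc_j\,(z+p_I\xi)^{p_Ia_j}\prod_{i\notin I}(1+\varepsilon\xi_i)^{a_{ji}}\,v_j .$$
The right side is polynomial in $(\varepsilon,\xi)$. At $\varepsilon=0$ it is conjugate, by $p_I|_S$, to the vector field of the motif on the class of $z$. By the implicit function theorem, its nondegenerate or stable zeros persist for small $\varepsilon>0$.
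\end{proof}

\section{Rank $s$ reaction networks}\label{sec:ranks}

\subsection{Preliminaries}

\noindent{\bf Fluxes and Jacobians.} The \emph{flux} at $x$ is the vector $w=(\kappa_jx^{a_j})_j$. So $x$ is an equilibrium exactly when its flux lies in the convex cone
$$C=\Big\{w\in\R^r_{>0}\ \Big|\ \sum_jw_jv_j=0\Big\}.$$
Conversely, every $w\in C$ is the flux at any prescribed $x\in\R^n_{>0}$, for the rate constants $\kappa_j=w_j/x^{a_j}$. For $h\in\R^n$ define
\begin{equation}\label{eq:jac}
\Lambda(w,h):S\to S,\quad \xi\mapsto\sum_jw_j\Big(\sum_ia_{ji}h_i\xi_i\Big)v_j,\qquad \Delta(w,h)=\det\Lambda(w,h).
\end{equation}
If $w$ is the flux at $x$ and $h_i=1/x_i$, then $DF_\kappa(x)|_S=\Lambda(w,h)$. These are Clarke's convex coordinates \cite{Clarke}. Since $\Lambda(w,h)$ has the form $\sum_ih_iR_i$ with each $R_i$ of rank at most one, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
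\Delta(w,h)=\sum_{T\subseteq\{1,\dots,n\},\ |T|=s}c_T(w)\prod_{i\in T}h_i
\end{equation}
for some coefficients $c_T(w)$.

The next lemma is an elementary case of the perturbation arguments of Feliu, Henriksson and Pascual-Escudero \cite{FHP}.

\begin{lem}\label{lem:one}
Let $k\ge2$. Suppose that for some $\kappa$ a compatibility class contains distinct equilibria $x_1,\dots,x_k$, and that $x_1,\dots,x_{k-1}$ are nondegenerate. Then $\N$ has the capacity for $k$ nondegenerate equilibria.
\end{lem}

\begin{proof}
Since $x_1$ is nondegenerate, the polynomial $\Delta$ is not identically zero on the convex set $C\times\R^n_{>0}$. It is therefore nonzero on a dense subset. So we can move $x_k$ and its flux slightly, and obtain $(\kappa',x')$ arbitrarily close to $(\kappa,x_k)$ such that $x'$ is a nondegenerate equilibrium for $\kappa'$. The map $\xi\mapsto F_{\kappa'}(x'+\xi)$ on $S$ is a small perturbation of $\xi\mapsto F_\kappa(x_k+\xi)$. Hence it has a nondegenerate zero near each $x_l-x_k$, $l<k$. These zeros are distinct and nonzero.
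\end{proof}

\noindent{\bf Pairs of equilibria.} For $\mu\in\R^n$ let
$$W_j(\mu)=\big(v_j,\ e^{a_j\cdot\mu}v_j\big)\in S\times S.$$
We call $\mu$ \emph{balanced} if $\sum_jw_jW_j(\mu)=0$ for some $w\in\R^r_{>0}$. The following reformulation is classical; compare \cite{Feinberg,Mueller}.

\begin{prop}\label{prop:bal}
$\N$ has the capacity for MPE if and only if there are a balanced $\mu$ and a nonzero $d\in S$ with $\sign\mu=\sign d$.
\end{prop}

\begin{proof}
Given compatible equilibria $x\neq y$, take $d=x-y$, $\mu_i=\ln(x_i/y_i)$, and let $w$ be the flux at $y$. Conversely, put $y_i=d_i/(e^{\mu_i}-1)$ if $d_i\ne0$ and $y_i=1$ otherwise. Then $x=y+d$ satisfies $x_i=e^{\mu_i}y_i$, and both $x$ and $y$ are equilibria for $\kappa_j=w_j/y^{a_j}$.
\end{proof}

\noindent{\bf Two facts from convexity.} Carath\'eodory's theorem says that a nonnegative combination of vectors in a space of dimension $\rho$ is a nonnegative combination of at most $\rho$ of them. We also use the following standard facts.

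\begin{lem}\label{lem:steinitz}
Let a finite family of vectors span a space $L$ of dimension $\rho$.
\begin{itemize}
\item[(a)] A strictly positive combination of the family is also a strictly positive combination of a subfamily of at most $2\rho$ vectors that spans $L$.
\item[(b)] The family has a strictly positive linear dependence if and only if the cone it generates is $L$. In that case some subfamily of at most $2\rho$ vectors generates $L$ as a cone.
\end{itemize}
\end{lem}

\begin{proof}
For (a), select a basis from the family, keep its coefficients, and apply Carath\'eodory's theorem to the rest of the sum. For (b), a strictly positive dependence puts the negative of each vector in the cone. Conversely, if the cone is $L$, write the negative of the sum of all the vectors as a nonnegative combination. The last claim is (a) applied to the zero vector.
\end{proof}

\begin{lem}\label{lem:facets}
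Let $P\subseteq\R^q_{\ge0}$ be the set of nonnegative solutions of $p$ linear equations, and suppose $P$ contains a positive point. Then $t=\dim P\ge q-p$. Every point on a facet of $P$ has a zero coordinate. Moreover, $P$ has $t$ facets whose normals, taken within the affine hull of $P$, are linearly independent.
\end{lem}

\begin{proof}
Positive points of $P$ are interior to $P$ in the solution set of the equations, which gives the first two claims. As $P$ contains no line, it has a vertex. The normals of the facets through a vertex span a space of dimension $t$.
\end{proof}

\subsection{Patterns and special networks}

\begin{defn}[Pattern]\label{def:pattern}
A \emph{pattern} of $\N$ consists of a nonzero $d\in S$, a set $J$ of reactions, a set $I$ of species with $d_i\neq0$ for $i\in I$, and a vector $\mu\in\R^n$, such that
\begin{itemize}
\item $\sign\mu_i=\sign d_i$ for $i\in I$, and $\mu_i=0$ for $i\notin I$;
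\item the cone $L$ generated by the $W_j(\mu)$, $j\in J$, is a linear subspace of $S\times S$.
\end{itemize}
Let $Q$ consist of $J$ and of all reactions $j$ with $(0,v_j)\notin L$. The pattern is \emph{complete} if
\begin{itemize}
\item[(a)] $W_j(\mu)\in L$ for every reaction $j$ of $\N$;
\item[(b)] for every species $i$ with $d_i\neq0$, the vector $(a_{ji})_{j\in Q}$ is a linear combination of the vectors $(a_{jl})_{j\in Q}$, $l\in I$.
\end{itemize}
\end{defn}

\begin{ex}
In rank 1, write $v_j=\lambda_jv$ and identify $W_j(\mu)$ with $\lambda_j(1,e^{a_j\cdot\mu})\in\R^2$. Place each reaction of $J$ at the point $a_j\cdot\mu$ of a line, as an arrow with direction $\sign\lambda_j$. The cone $L$ is the whole plane exactly when the picture contains both $(\to,\gets)$ and $(\gets,\to)$. These are the two arrow patterns of \cite{JS17,PV}.
\end{ex}

Two families of networks will show the limits of our bounds.

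\begin{defn}[Networks $\mathcal H_s$]
For $s\ge1$, the network $\mathcal H_s$ has species $X_j,Y_j$, with indices taken modulo $s$. For each $j$ it has the three reactions
$$Y_j\to X_j+2Y_j,\qquad X_j+Y_j\to0,\qquad X_j+Y_j+Y_{j-1}\to2X_j+2Y_j+Y_{j-1}.$$
It has rank $s$, with $3s$ reactions and $2s$ species.
\end{defn}

\begin{defn}[Networks $\mathcal T_q$]
For $q\ge3$, the rank 1 network $\mathcal T_q$ has $q+1$ species and the two reactions
$$qX_0\to(q+1)X_0+X_1+\dots+X_q,\qquad X_0+X_1+\dots+X_q\to0.$$
\end{defn}

\section{Main result, examples, and discussion}\label{sec:main}

\subsection{Characterization of the capacity for MPE and MPNE in rank $s$}

\begin{thm}\label{thm:main}
Let $\N$ be a reaction network of rank $s$, and let $k\ge2$.
\begin{itemize}
\item[(1)] $\N$ has the capacity for $k$ nondegenerate equilibria if and only if some rank $s$ subnetwork with at most $\lfloor3ks/2\rfloor$ reactions does. The same holds for $k$ stable equilibria, with at most $ks(s+1)$ reactions.
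\item[(2)] $\N$ has the capacity for MPNE if and only if some motif of $\N$ with at most $3s$ reactions and fewer than $8s$ species does.
\item[(3)] $\N$ has the capacity for MPE if and only if it has a complete pattern with $|J|\le4s$ and $|I|\le8s$.
\item[(4)] For every $s$, the network $\mathcal H_s$ is an atom. For every $q\geq 3$, the network $\mathcal T_q$ has the capacity for three nondegenerate equilibria and for two stable equilibria, and no proper motif of $\mathcal T_q$ has either capacity.
\end{itemize}
\end{thm}

Part (2) answers Question \ref{q}. By part (4), the number $3s$ in (2) is optimal, and the number of species cannot be brought below $2s$. Part (4) also shows that (2) has no analogue for three equilibria or for bistability, even in rank 1.

\begin{cor}\label{cor:atoms}
An atom of rank $s$ with $n$ species and $r$ reactions satisfies $r\le3s$ and
\begin{equation}\label{eq:count}
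2^{\,n-r+1}\le\sum_{l=0}^s\binom nl .
\end{equation}
\end{cor}

\begin{ex}
For $s=2$ the corollary gives $r\le6$ and $n\le11$. So a rank 2 network of any size has the capacity for MPNE if and only if six of its reactions, or fewer, have it when restricted to at most eleven species. In another direction, there are $2^{\Theta(n^4)}$ bimolecular networks on $n$ species. Since $r\le3n$, only $n^{O(n)}$ of them can be atoms.
\end{ex}

\begin{ex}\label{ex:hyper}
The open hypercycle
$$0\rightleftharpoons X_j,\qquad X_{j-1}+X_j\to X_{j-1}+2X_j\qquad(j\text{ modulo }s)$$
is an atom with $s$ species and $3s$ reactions; see the end of Section \ref{sec:sharp}. So $3s$ is optimal even for networks with at most bimolecular sources and no conservation laws.
\end{ex}

\begin{cor}\label{cor:alg}
\begin{itemize}
\item[(a)] For networks of rank $s$ with $n$ species, $r$ reactions and stoichiometric coefficients at most $M\ge2$, the capacities for MPE and for MPNE can be decided in $(nrM)^{O(s)}$ bit operations.
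\item[(b)] Fix $s$, $k\geq 2$ and $m$. For networks of rank $s$ whose sources have molecularity at most $m$, the capacities for $k$ nondegenerate and for $k$ stable equilibria can be decided in polynomial time.
\end{itemize}
\end{cor}

\subsection{Discussion and past results}

The closest earlier result is the rank 1 classification of Pantea and Voitiuk \cite{PV}. It answered a question of Joshi and Shiu \cite{JS17}, following partial results in \cite{SdW,LTZ}. Its proof examines configurations of arrows in projections on one, two and three species. For $s=1$, Corollary \ref{cor:atoms} gives three reactions and at most four species, without any case analysis. We know of no earlier bound on the size of atoms in any rank $s\ge2$.

Minimal multistationary networks were introduced, for fully open networks, in \cite{JS13}. There are infinitely many of them \cite{Joshi13,JS17}. This is consistent with Theorem \ref{thm:main}, which bounds the numbers of reactions and species but not the stoichiometric coefficients. Networks with two reactions, such as $\mathcal T_q$, are studied in detail in \cite{LTZ,LiangTZ}, where the conditions for three equilibria and for bistability involve sums of coefficients over many species. We use $\mathcal T_q$ only to mark the limit of part (2).

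Existing general tools include injectivity tests \cite{CF05,Mueller}, which can exclude multistationarity, and methods based on deficiency or on Gale duality \cite{Feinberg,BF}. Applying real quantifier elimination directly to the equilibrium equations takes time exponential in $n+r$. Corollary \ref{cor:alg} replaces this exponent by a multiple of the rank.

Some questions remain open here. For $s\ge2$ we reduce the classification to networks of bounded size, but we do not list the atoms. The largest number of species in an atom lies between $2s$ and $8s-1$, and we have not determined it. We do not claim that the bounds in part (1) are optimal for $k\ge3$ or for stable equilibria. Finally, the running time in Corollary \ref{cor:alg}(a) is polynomial in $M$, not in $\log M$.

\section{Proofs}\label{sec:proofs}

In parts (1) and (2) of Theorem \ref{thm:main}, the ``if'' direction is Theorem \ref{thm:inherit}. We prove the converses.

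\subsection{Proof of Theorem \ref{thm:main} (1): removing reactions}\label{sec:reactions}

\noindent{\bf Nondegenerate equilibria.} Passing to a subnetwork, we may assume that $\N$ has the capacity for $k$ nondegenerate equilibria and that no proper subnetwork of rank $s$ does. We must show that $r\le3ks/2$.

Fix compatible nondegenerate equilibria $x_1,\dots,x_k$ for some $\kappa^*\in\R^r_{>0}$. The formula for $F_\kappa$ makes sense for all $\kappa\in\R^r$, and it is linear in $\kappa$. Let
$$K=\{\kappa\in\R^r_{\ge0}\mid F_\kappa(x_1)=\dots=F_\kappa(x_k)=0\},\qquad D_l(\kappa)=\det\big(DF_\kappa(x_l)|_S\big).$$
As $F_\kappa$ takes values in $S$, the cone $K$ is defined by $ks$ linear equations. It contains $\kappa^*$, so $t=\dim K\ge r-ks$. Each $D_l$ is a homogeneous polynomial of degree $s$, and $D_l(\kappa^*)\ne0$.

\smallskip
\emph{Claim: on each facet of $K$, at least two of $D_1,\dots,D_k$ vanish identically.}

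Suppose not. After renumbering, none of $D_1,\dots,D_{k-1}$ vanishes identically on some facet. Since the facet is convex, it contains a point $\kappa$ at which all of them are nonzero. Let $J=\{j\mid\kappa_j>0\}$. By Lemma \ref{lem:facets}, $J$ is a proper subset of the reactions. The image of $DF_\kappa(x_1)$ lies in the span of the $v_j$, $j\in J$. Since $D_1(\kappa)\ne0$, this span is $S$.

So the subnetwork given by $J$ has rank $s$. It has the compatible equilibria $x_1,\dots,x_k$, and the first $k-1$ are nondegenerate. By Lemma \ref{lem:one} it has the capacity for $k$ nondegenerate equilibria. This contradicts minimality and proves the claim.
\smallskip

Let $V$ be the linear span of $K$. By Lemma \ref{lem:facets}, there are linearly independent linear forms $\ell_1,\dots,\ell_t$ on $V$ whose kernels are spanned by facets of $K$. A polynomial that vanishes on a facet vanishes on its span. By the claim, each $\ell_i$ divides at least two of the polynomials $D_l|_V$. Therefore
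$$\ell_1^2\cdots\ell_t^2\quad\text{divides}\quad (D_1\cdots D_k)|_V .$$
The right side is nonzero and has degree $ks$. Hence $2t\le ks$, and $r\le ks+t\le3ks/2$.

\medskip
\noindent{\bf Stable equilibria.} Let $x_1,\dots,x_k$ be compatible stable equilibria for $\kappa^*$. The linear map
$$\kappa\mapsto\big(F_\kappa(x_l),\ DF_\kappa(x_l)|_S\big)_{l=1,\dots,k}$$
takes values in a space of dimension $k(s+s^2)$. By Carath\'eodory's theorem, $\kappa^*$ has the same image as some $\kappa\in\R^r_{\ge0}$ with at most $ks(s+1)$ nonzero entries. The corresponding subnetwork has the same equilibria $x_l$ with the same Jacobians on $S$. Its rank is $s$, because these Jacobians are invertible. \qed

\subsection{Proof of Theorem \ref{thm:main} (2): removing species}\label{sec:species}

We need a lower bound on the number of terms of an exponential sum. The counting step in its proof is the standard one for the minimum distance of a product of parity-check codes.

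\begin{lem}\label{lem:exp}
Let $g(z)=\sum_{b\in B}c_be^{b\cdot z}$, where $B\subset\R^t$ is finite and nonempty and all $c_b\ne0$. If $g$ vanishes on $t$ affine hyperplanes with linearly independent normals, then $|B|\ge2^t$.
\end{lem}

\begin{proof}
An affine change of coordinates preserves the number of terms, so we may take the hyperplanes to be $z_i=0$. Exponentials with distinct exponents are linearly independent. Setting $z_i=0$ therefore shows that a line parallel to the $i$th axis that meets $B$ contains at least two points of $B$.

A nonempty set with this property for all $i$ has at least $2^t$ points. Indeed, it meets at least two hyperplanes $b_t=\text{const}$, and each nonempty slice has the same property in dimension $t-1$.
\end{proof}

\begin{prop}\label{prop:species}
Suppose $\N$ has the capacity for MPNE, and no projection of rank $s$ on a proper subset of the species has this capacity. Then \eqref{eq:count} holds.
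\end{prop}

\begin{proof}
Let $x\ne y$ be compatible nondegenerate equilibria. Let $d=x-y$, and let $w$ be the flux at $y$. We keep $d$ and $w$ fixed and vary the concentrations. For $u\in\R^n_{\ge0}$ define
$$
\mu_i(u)=(\sign d_i)\,u_i,\qquad
h_i(u)=\begin{cases}\dfrac{e^{\mu_i(u)}-1}{d_i}&\text{if }d_i\ne0,\\[2mm] e^{u_i}-1&\text{if }d_i=0.\end{cases}
$$
Then $h_i(u)\ge0$, and $h_i(u)=0$ exactly when $u_i=0$. When $u_i>0$, put
$$y_i(u)=1/h_i(u),\qquad x_i(u)=y_i(u)+d_i=e^{\mu_i(u)}y_i(u).$$
The original pair $x,y$ corresponds to a positive vector $u^*$, with $u_i^*=|\ln(x_i/y_i)|$ if $d_i\neq0$ and $u^*_i=\ln(1+1/y_i)$ otherwise. As $u_i\to0$, the species $X_i$ becomes infinitely abundant and drops out of the network. Define
$$P=\big\{u\in\R^n_{\ge0}\ \big|\ (a_j-a_1)\cdot\mu(u)=(a_j-a_1)\cdot\mu(u^*)\text{ for }j=2,\dots,r\big\},\qquad G(u)=\Delta(w,h(u)).$$
The map $\mu$ is linear, so Lemma \ref{lem:facets} applies to $P$, and $t=\dim P\ge n-r+1$. Also $G(u^*)\ne0$, because $y$ is nondegenerate.

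\smallskip
\emph{Claim: $G$ vanishes at every point of $P$ that has a zero coordinate.}

Let $u\in P$ satisfy $G(u)\ne0$, and let $I=\{i\mid u_i>0\}$. By \eqref{eq:jac}, the value $\Lambda(w,h(u))\xi$ depends only on $p_I\xi$. This map is invertible, so $p_I$ is injective on $S$ and $\N_I$ has rank $s$. The points $x(u),y(u)\in\R^I_{>0}$ differ by $p_Id\ne0$, so they are distinct and compatible for $\N_I$.

Give the $j$th projected reaction the rate constant $w_j/y(u)^{p_Ia_j}$. The flux at $y(u)$ is $w$, so $y(u)$ is an equilibrium. The flux at $x(u)$ has entries $w_je^{a_j\cdot\mu(u)}$. By the definition of $P$, this is a scalar multiple of the vector with entries $w_je^{a_j\cdot\mu(u^*)}$, which is the original flux at $x$. So $x(u)$ is an equilibrium too.

The Jacobian of $\N_I$ at $y(u)$, restricted to $p_IS$, is conjugate to $\Lambda(w,h(u))$. Hence $y(u)$ is nondegenerate. By Lemma \ref{lem:one}, $\N_I$ has the capacity for MPNE. Our hypothesis forces $I=\{1,\dots,n\}$, which proves the claim.
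\smallskip

Each $h_i(u)$ is an affine function of $e^{u_i}$ or of $e^{-u_i}$. Expanding \eqref{eq:CB} writes $G$ as a linear combination of exponentials of linear forms, one for each set of at most $s$ species. So the restriction of $G$ to the affine hull of $P$ is a nonzero exponential sum with at most $\sum_{l\le s}\binom nl$ terms.

By the claim, $G$ vanishes on every facet of $P$. Being analytic, it vanishes on the affine hull of every facet. Lemmas \ref{lem:facets} and \ref{lem:exp} now give
$$2^{\,n-r+1}\le2^t\le\sum_{l=0}^s\binom nl. \qedhere$$
\end{proof}

To prove part (2), let $\N$ have the capacity for MPNE. By part (1) with $k=2$, so does a rank $s$ subnetwork with at most $3s$ reactions. Among the rank $s$ projections of this subnetwork that have the capacity for MPNE, take one with the smallest number $n'$ of species. It is a motif of $\N$ with at most $3s$ reactions. Put $\rho=n'/s\ge1$. Proposition \ref{prop:species} and the usual binomial estimate give
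$$2^{(\rho-3)s}<\sum_{l=0}^s\binom{n'}l\le(e\rho)^s .$$
Thus $2^{\rho-3}<e\rho$. This fails for all $\rho\ge8$, so $n'<8s$. \qed

\subsection{Proof of Theorem \ref{thm:main} (3): capacity for MPE}

\noindent{\bf A complete pattern gives MPE.} Let $(d,J,I,\mu)$ be a complete pattern, and let $\Sigma=\{i\mid d_i\ne0\}$. By condition (b), for each $i\in\Sigma\setminus I$ there is a vector $\delta^i$, supported in $I\cup\{i\}$, such that $\delta^i_i=\sign d_i$ and $a_j\cdot\delta^i=0$ for all $j\in Q$. For small $\varepsilon>0$, the vector
$$\mu'=\mu+\varepsilon\sum_{i\in\Sigma\setminus I}\delta^i$$
satisfies $\sign\mu'=\sign d$.

For $j\in Q$ we have $W_j(\mu')=W_j(\mu)$. For $j\notin Q$, the difference $W_j(\mu')-W_j(\mu)$ is a multiple of $(0,v_j)\in L$. By condition (a), all $W_j(\mu')$ lie in $L$, and those with $j\in J$ already generate $L$ as a cone. By Lemma \ref{lem:steinitz}(b), $\mu'$ is balanced, and Proposition \ref{prop:bal} applies.

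\medskip
\noindent{\bf MPE gives a small complete pattern.} Take $d$ as in Proposition \ref{prop:bal}, and let $\Sigma=\{i\mid d_i\ne0\}$. Among the balanced vectors with the sign vector of $d$, choose $\nu$ so that
$$L=\operatorname{span}\{W_j(\nu)\mid j=1,\dots,r\}$$
has the largest possible dimension. Let $S_0=\{v\in S\mid(0,v)\in L\}$ and $s_0=\dim S_0$. Projection on the first factor maps $L$ onto $S$, so $\dim L=s+s_0$. By Lemma \ref{lem:steinitz}(b), there is a set $J$ of at most $2(s+s_0)\le4s$ reactions whose vectors $W_j(\nu)$ generate $L$ as a cone. Let $Q=J\cup\{j\mid v_j\notin S_0\}$.

The set $Q$ may be large. We show that the matrix of its sources nevertheless has small rank.

\smallskip
\emph{Claim: the matrix $(a_{ji})_{j\in Q,\,i\in\Sigma}$ has rank at most $4s$.}

Consider the vectors $\delta\in\R^n$ supported in $\Sigma$ that satisfy
\begin{equation}\label{eq:delta}
a_j\cdot\delta=0\ \text{ for }j\in J,\qquad\sum_{j=1}^r(a_j\cdot\delta)v_j\in S_0 .
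\end{equation}
These are at most $2(s+s_0)+(s-s_0)\le4s$ linear conditions. So it suffices to show that \eqref{eq:delta} implies $a_j\cdot\delta=0$ for all $j\in Q$.

Let $\nu'=\nu+\varepsilon\delta$, with $\varepsilon>0$ so small that $\sign\nu'=\sign\nu$. Since the exponential is increasing, there are numbers $c_j>0$ with
$$W_j(\nu')=W_j(\nu)+c_j\,(a_j\cdot\delta)\,(0,v_j).$$
By the second condition in \eqref{eq:delta}, the vector $\sum_jc_j^{-1}W_j(\nu')$ lies in $L$. By the first, $W_j(\nu')=W_j(\nu)$ for $j\in J$. So the negative of that vector is a nonnegative combination of the $W_j(\nu')$ with $j\in J$. Hence $\nu'$ is balanced, and the span of the $W_j(\nu')$ contains $L$.

By the choice of $\nu$, this span equals $L$. Therefore $(a_j\cdot\delta)(0,v_j)\in L$ for every $j$. In particular $a_j\cdot\delta=0$ whenever $v_j\notin S_0$, which proves the claim.
\smallskip

The vector $(a_j\cdot\nu)_{j\in Q}$ is a combination of the signed columns $(\sign d_i)(a_{ji})_{j\in Q}$, $i\in\Sigma$, with the positive coefficients $|\nu_i|$. By the claim and Lemma \ref{lem:steinitz}(a), it is a strictly positive combination of the signed columns indexed by a set $I\subseteq\Sigma$, where $|I|\le8s$ and these columns have the same span as all of them.

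The new coefficients define a vector $\mu$, supported on $I$ and with the signs of $d$ there, such that $a_j\cdot\mu=a_j\cdot\nu$ for $j\in Q$. Thus $W_j(\mu)=W_j(\nu)$ for $j\in Q$. For $j\notin Q$ we have $v_j\in S_0$, so $W_j(\mu)\in L$ as well. Hence $(d,J,I,\mu)$ is a complete pattern. \qed

\subsection{Proof of Theorem \ref{thm:main} (4): limits of the bounds}\label{sec:sharp}

\noindent{\bf Case $\mathcal H_s$.} Denote the rate constants of the three reactions with index $j$ by $\alpha_j,\beta_j,\gamma_j$. A compatibility class has coordinates $t_1,\dots,t_s$, where $x_j$ and $y_j$ each differ from $t_j$ by a constant. In these coordinates,
\begin{equation}\label{eq:H}
\dot t_j=y_j\,\big(\alpha_j-\beta_jx_j+\gamma_jx_jy_{j-1}\big).
\end{equation}
Take $(\alpha_j,\beta_j,\gamma_j)=(2,3,1)$ and the class $x=y$. For $c=1$ and $c=2$, the point with all coordinates equal to $c$ is an equilibrium. Its Jacobian is circulant, with eigenvalues $c(c-3+c\omega)$ where $\omega^s=1$. None of them is zero, so $\mathcal H_s$ has the capacity for MPNE.

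Now consider a proper motif. Because its rank is $s$, it keeps, for each $j$, at least one of the three reactions and at least one of $X_j,Y_j$. Its equations are \eqref{eq:H}, with deleted rate constants replaced by $0$ and deleted concentrations replaced by $1$. Call the index $j$ \emph{intact} if all three of its reactions and both species $X_j,Y_{j-1}$ are kept. At least one index is not intact.

For an intact $j$, the equilibrium equation reads
$$y_{j-1}=\frac{\beta_j}{\gamma_j}-\frac{\alpha_j}{\gamma_jx_j}.$$
So each of $t_{j-1},t_j$ is a smooth increasing function of the other. Now let $j$ not be intact. If $\beta_j=0$, there are no equilibria. In every other case the equation is affine in a single coordinate after division by a positive factor. This coordinate is $t_{j-1}$ if $\alpha_j=0$ or $X_j$ is deleted, and it is $t_j$ if $\gamma_j=0$ or $Y_{j-1}$ is deleted. Such an equation has no solution, or fixes that coordinate, or holds identically.

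Cut the cycle $t_1,\dots,t_s$ between $t_{j-1}$ and $t_j$ whenever $j$ is not intact. On each resulting arc, one coordinate determines the others. If some coordinate is fixed on every arc, the class has at most one equilibrium. Otherwise every equilibrium lies on a curve of equilibria in its class, and so it is degenerate. In neither case are there two nondegenerate equilibria. Hence $\mathcal H_s$ is an atom.

\medskip
\noindent{\bf Case $\mathcal T_q$.} On a compatibility class $x_i=t+\eta_i$, the derivative $\dot t$ is a positive multiple of $e^{g(t)}-\kappa_2/\kappa_1$, where
$$g=(q-1)\ln x_0-\sum_{i=1}^q\ln x_i .$$
Equilibria are the points of a level set of $g$, and any level can be obtained by a choice of $\kappa$. An equilibrium is nondegenerate if and only if $g'\ne0$ there, and stable if and only if $g'<0$.

Take $x_0=t+1$, $x_1=t$, and $x_i=t+b$ for $i\ge2$. Then $g\to+\infty$ as $t\to0$, and $g\to-\infty$ as $t\to\infty$. For large $b$,
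$$g'(3)=\frac{q-1}4-\frac13-\frac{q-1}{3+b}>0 .$$
A regular value of $g$ close to $g(3)$ is therefore attained once near $t=3$ with $g'>0$, and at least once on each side with $g'<0$. This gives three nondegenerate equilibria, two of them stable.

A motif with one reaction has no equilibria. So consider a motif with both reactions and fewer species. It is described in the same way, with the deleted species omitted from $g$. If $X_0$ is deleted, then $g$ is strictly decreasing. Otherwise the motif keeps $p\le q-1$ of the other species. Write these as $x_i=\tau+\delta_i$, where $\tau=x_0$. Then
$$\tau^2g'(\tau)=(q-1-p)\tau+\sum_i\frac{\delta_i\tau}{\tau+\delta_i},\qquad
\frac{d}{d\tau}\big(\tau^2g'(\tau)\big)=(q-1-p)+\sum_i\frac{\delta_i^2}{(\tau+\delta_i)^2}.$$
So either $g'$ is identically zero, in which case all equilibria are degenerate, or $g'$ has at most one zero. In the latter case there are at most two equilibria in the class. They cannot both be stable, since between two stable equilibria there is a third one. \qed

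\medskip
The hypercycle of Example \ref{ex:hyper} has the equations $\dot x_j=\alpha_j-\beta_jx_j+\gamma_jx_jx_{j-1}$, and its motifs keep all species. The argument for $\mathcal H_s$ applies to it unchanged, except that the factor $c$ is absent from the eigenvalues.

\subsection{Proofs of the corollaries}

Corollary \ref{cor:atoms} follows from Theorem \ref{thm:main}(1) with $k=2$ and from Proposition \ref{prop:species}.

For Corollary \ref{cor:alg} we use the following theorem of Renegar \cite{Renegar}. Consider a system of $p\geq 2$ polynomial equations and inequalities in $v$ real variables, with degrees at most $D\ge2$ and integer coefficients of bit length at most $\ell$. Its solvability can be decided in $\ell^{O(1)}(pD)^{O(v)}$ bit operations.

\medskip
\noindent{\bf Part (a), MPNE.} There are $(nr)^{O(s)}$ motifs of the size given by Theorem \ref{thm:main}(2). For each of them, we ask for positive $\kappa,x,y$ such that $x$ and $y$ are distinct compatible equilibria with nonzero Jacobian determinants on the stoichiometric subspace. This is a system of $O(s)$ conditions of degree $O(s^2M)$ in fewer than $19s$ variables. Since $s\le n$, the total cost is $(nrM)^{O(s)}$.

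\medskip
\noindent{\bf Part (a), MPE.} We search for the pattern of Theorem \ref{thm:main}(3). Enumerate the sets $I$ and $J$, a nonempty subset $J_0\subseteq J$, and a subspace $S_1$ spanned by at most $s$ reaction vectors. There are $(nr)^{O(s)}$ choices. Put $Q_1=J\cup\{j\mid v_j\notin S_1\}$. By linear algebra, find the set $Z$ of species $i$ for which $(a_{ji})_{j\in Q_1}$ is not in the span of the corresponding vectors for $I$.

The unknowns are the $s$ coordinates of $d\in S$, positive numbers $\theta_i=e^{\mu_i}$ for $i\in I$, and positive numbers $w_j$ for $j\in J$. The entries of $W_j(\mu)$ are polynomials in $\theta$. We impose the following conditions:
\begin{itemize}
\item $d\ne0$, $d_i=0$ for $i\in Z$, and $(\theta_i-1)d_i>0$ for $i\in I$;
\item $\sum_{j\in J}w_jW_j(\mu)=0$;
\item the $W_j(\mu)$ with $j\in J_0$ are linearly independent, and their span contains $\{0\}\times S_1$ and all the $W_j(\mu)$.
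\end{itemize}
The last condition is expressed by Gram determinants of size at most $2s+1$. A solution is a complete pattern, because its set $Q$ is contained in $Q_1$. Conversely, a complete pattern gives a solution when $J_0$ indexes a basis of $L$ and $S_1$ is spanned by the $v_j$ with $(0,v_j)\in L$. Each system has $O(n+r)$ conditions of degree $O(s^2M)$ in at most $13s$ variables. The total cost is again $(nrM)^{O(s)}$.

\medskip
\noindent{\bf Part (b).} By Theorem \ref{thm:main}(1), it suffices to test the rank $s$ subnetworks with at most $q=ks(s+1)$ reactions. For such a subnetwork, let $I$ consist of the species that occur in its sources, together with $s$ species chosen so that $p_I$ is injective on $S$. Then $|I|\le mq+s$.

The rates do not depend on the species outside $I$. So $p_I$ maps compatible nondegenerate or stable equilibria of the subnetwork to distinct compatible equilibria of its projection, of the same kind. With Theorem \ref{thm:inherit}, this shows that it suffices to test the projection. Expressing stability by the Routh--Hurwitz inequalities, each test is a system whose size and degree are bounded in terms of $s$, $k$ and $m$. There are at most $(r+1)^q$ tests. \qed

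\begin{thebibliography}{99}

\bibitem{BBH22} M. Banaji, B. Boros and J. Hofbauer, \emph{Adding species to chemical reaction networks: preserving rank preserves nondegenerate behaviours}, Appl. Math. Comput. 426 (2022), 127109.

\bibitem{BF} M. Banaji and E. Feliu, \emph{Positive equilibria in mass action networks: geometry and bounds}, arXiv:2409.06877.

\bibitem{BP18} M. Banaji and C. Pantea, \emph{The inheritance of nondegenerate multistationarity in chemical reaction networks}, SIAM J. Appl. Math. 78 (2018), 1105--1130.

\bibitem{Clarke} B. L. Clarke, \emph{Stability of complex reaction networks}, Adv. Chem. Phys. 43 (1980), 1--215.

\bibitem{CF05} G. Craciun and M. Feinberg, \emph{Multiple equilibria in complex chemical reaction networks: I. The injectivity property}, SIAM J. Appl. Math. 65 (2005), 1526--1546.

\bibitem{Feinberg} M. Feinberg, \emph{Foundations of Chemical Reaction Network Theory}, Springer, 2019.

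\bibitem{FHP} E. Feliu, O. Henriksson and B. Pascual-Escudero, \emph{The generic geometry of steady state varieties}, arXiv:2412.17798.

\bibitem{JTZ} Y. Jiao, X. Tang and X. Zeng, \emph{Multistability of small zero-one reaction networks}, arXiv:2406.11586.

\bibitem{Joshi13} B. Joshi, \emph{Complete characterization by multistationarity of fully open networks with one non-flow reaction}, Appl. Math. Comput. 219 (2013), 6931--6945.

\bibitem{JS13} B. Joshi and A. Shiu, \emph{Atoms of multistationarity in chemical reaction networks}, J. Math. Chem. 51 (2013), 153--178.

\bibitem{JS15} B. Joshi and A. Shiu, \emph{A survey of methods for deciding whether a reaction network is multistationary}, Math. Model. Nat. Phenom. 10 (2015), 47--67.

\bibitem{JS17} B. Joshi and A. Shiu, \emph{Which small reaction networks are multistationary?}, SIAM J. Appl. Dyn. Syst. 16 (2017), 802--833.

\bibitem{LiangTZ} Y. Liang, X. Tang and Q. Zhang, \emph{Multistability of bi-reaction networks}, arXiv:2405.05103.

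\bibitem{LTZ} K. Lin, X. Tang and Z. Zhang, \emph{Multistationarity of reaction networks with one-dimensional stoichiometric subspaces}, CSIAM Trans. Appl. Math. 3 (2022), 564--600.

\bibitem{Mueller} S. M\"uller, E. Feliu, G. Regensburger, C. Conradi, A. Shiu and A. Dickenstein, \emph{Sign conditions for injectivity of generalized polynomial maps with applications to chemical reaction networks and real algebraic geometry}, Found. Comput. Math. 16 (2016), 69--97.

\bibitem{PV} C. Pantea and G. Voitiuk, \emph{Classification of multistationarity for mass action networks with one-dimensional stoichiometric subspace}, arXiv preprint, August 2022.

\bibitem{Renegar} J. Renegar, \emph{On the computational complexity and geometry of the first-order theory of the reals, Part I}, J. Symbolic Comput. 13 (1992), 255--299.

\bibitem{SdW} A. Shiu and T. de Wolff, \emph{Nondegenerate multistationarity in small reaction networks}, Discrete Contin. Dyn. Syst. Ser. B 24 (2019), 2683--2700.

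\bibitem{TZ26} X. Tang and J. Zhang, \emph{The ubiquity of three steady states: minimal multistable zero-one reaction networks}, arXiv:2608.01116.

\end{thebibliography}
\end{document}
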